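\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\diag}{diag}
\newcommand{\id}{\mathrm{id}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\fr}{\mathfrak}

\begin{document}

\title{On the uniqueness of HKT-Einstein metrics on homogeneous hypercomplex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

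\begin{abstract}
We study HKT-Einstein metrics, not assumed to be invariant, on hypercomplex manifolds that are homogeneous under a compact Lie group. Up to finite covers, we show that the Bando--Mabuchi uniqueness theorem holds among Gauduchon metrics, for all invariant hypercomplex structures on a Joyce space, if and only if the Joyce decomposition has one layer. In particular uniqueness fails on simply connected manifolds such as $\SU(5)$. We also find continuous families of HKT-Einstein metrics for a fixed hypercomplex structure, determine which of these homogeneous manifolds admit a HKT-Einstein metric, and prove that existence survives small deformations of generic simply connected ones.
\end{abstract}

\maketitle

\section{Introduction}

A flag manifold has an invariant K\"ahler--Einstein metric, and invariance plays no role in its uniqueness: by the theorem of Bando and Mabuchi \cite{BaM}, any other K\"ahler--Einstein metric differs from it by scaling and an automorphism. This paper is about the corresponding statement for hyperk\"ahler metrics with torsion, or HKT metrics, and the Einstein condition of Fusi and Gentili \cite{FG}.

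Let $M=G/L$ be a hypercomplex manifold on which a compact connected Lie group $G$ acts transitively and effectively by automorphisms. Dimitrov and Tsanov \cite{DT} showed that $M$ comes from the construction of Joyce \cite{Joyce}. Thus
\begin{equation}\label{E:dec}
\fr g=\fr l\oplus\fr m,\qquad \fr m=\fr u_0\oplus\fr m_1\oplus\dots\oplus\fr m_m ,
\end{equation}
where $\fr u_0$ is abelian and the \emph{layers} $\fr m_j$ correspond to strongly orthogonal roots. Following Bedulli and Marcocci \cite{BM}, we speak of a \emph{Joyce hypercomplex manifold} when $\fr u_0=0$. They proved that such a manifold has an invariant HKT-Einstein metric $g_0$, unique up to scaling \emph{among $G$-invariant metrics}. For group manifolds, existence had been obtained in \cite{FG}.

Without invariance the situation is more delicate. Brienza and Streets \cite{BS} found infinitely many HKT-Einstein metrics on the Hopf surface; the scalar equation on $S^3$ behind them also appears in \cite{Miy}. These metrics are conformal to each other, so up to scaling only the standard one is Gauduchon. The other non-homogeneous examples that we know of are on locally conformally hyperk\"ahler manifolds \cite{GV}, and on circle bundles over $3$-Sasakian manifolds and their twists \cite{Mar}; those are existence results. One may therefore still hope for a Bando--Mabuchi theorem on simply connected Joyce manifolds, or among Gauduchon metrics, a class which contains all homogeneous ones. Our main result disproves the first statement and determines the spaces for which the second is true.

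We call a HKT metric \emph{homogeneous} if its isometries preserving $I$ and $J$ act transitively. Pull-backs of $g_0$ by automorphisms have this property.

\begin{theorem}\label{T:main}
Let $M^{4n}=G/L$, with $L$ connected, be a Joyce hypercomplex manifold with $m$ layers.
\begin{enumerate}
\item If $m=1$, every Gauduchon HKT-Einstein metric on $M$ is a constant multiple of $T^*g_0$ for a hypercomplex automorphism $T$. One can take $T=\id$ unless $M$ is covered by $\HH^n\setminus\{0\}$, and in that case $T\in\GL(n,\HH)$.
\item If $m\ge2$ and $M$ is simply connected, some invariant hypercomplex structure on $G/L$ admits a Gauduchon HKT-Einstein metric which is not homogeneous.
\item If $m\ge2$ and $b_1(M)>0$, then for every $r$ some invariant hypercomplex structure on $G/L$ admits $r$ pairwise non-homothetic Gauduchon HKT-Einstein metrics, none of which has a transitive isometry group.
\end{enumerate}
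\end{theorem}

As $\pi_1(M)$ is abelian, a finite cover of $M$ falls under one of the three cases. So, up to finite covers, \emph{uniqueness among Gauduchon metrics holds for all invariant hypercomplex structures on $G/L$ if and only if $m=1$}. For instance it holds on $\SU(3)$, and it fails on $\SU(2k+1)$ for every $k\ge2$. By \cite{BS}, the Gauduchon condition cannot be removed from (1) when $n=1$. We do not know whether it can be removed when $n\geq2$.

The hypercomplex structures in (2) and (3) are specially chosen, and we do not classify those for which uniqueness fails. On some spaces it fails for all of them.

\begin{theorem}\label{T:Sp}
Let $2\le m\le k$. Every invariant hypercomplex structure on $\mathrm T^m\times\Sp(k)/\Sp(k-m)$ admits a smooth family of Gauduchon HKT-Einstein metrics through $g_0$, of constant volume, along which the minimum of the Riemannian scalar curvature tends to $-\infty$. In particular it admits uncountably many pairwise non-homothetic ones.
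\end{theorem}

We also complete the existence part of the theorem of \cite{BM}, and extend it beyond homogeneous structures. Here a structure is called \emph{generic} if the vector $E$ of Section~\ref{SS:Joyce} generates a dense subgroup of the torus $\exp\fr u$. On a simply connected manifold this is automatic for $m=1$, and in general it excludes countably many hyperplanes in the $m^2$-dimensional space of parameters.

\begin{theorem}\label{T:existence}
Let $M=G/L$ be as in \eqref{E:dec}, with $L$ not necessarily connected.
\begin{enumerate}
\item $M$ admits a HKT-Einstein metric, invariant or not, if and only if $\fr u_0=0$ or $m=0$. In these cases it admits an invariant one.
\item Suppose that $M$ is a simply connected Joyce hypercomplex manifold with a generic structure. Then, up to scaling, $g_0$ is $C^3$-isolated among all HKT-Einstein metrics, and every hypercomplex structure sufficiently $C^3$-close to the given one admits a HKT-Einstein metric.
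\end{enumerate}
\end{theorem}

Section~\ref{S:prelim} fixes notation and reduces the problem to a scalar equation. In Section~\ref{S:Lee} we show that the Gauduchon condition is equivalent to a symmetry. Section~\ref{S:one} contains the proof of Theorem~\ref{T:main}(1). The rest of Theorem~\ref{T:main} and Theorem~\ref{T:Sp} are proved in Section~\ref{S:nonhom}, and Theorem~\ref{T:existence} in Section~\ref{S:existence}.

\section{Preliminaries}\label{S:prelim}

\subsection{HKT-Einstein metrics}
Let $(M^{4n},I,J)$ be hypercomplex, and write $(I_0,I_1,I_2,I_3)=(\id,I,J,K)$ with $K=IJ$. Let $\nabla$ be the Obata connection, that is, the torsion-free connection preserving $I$ and $J$. For a symmetric tensor $b$ and a function $\varphi$ we put
\[
b^{\HH}=\tfrac14\sum_{a=0}^3b(I_a\cdot,I_a\cdot),\qquad \cH\varphi=(\nabla d\varphi)^{\HH}.
\]
With $d^c\varphi=-d\varphi\circ I$, one has $4\cH\varphi(X,X)=dd^c\varphi(X,IX)+dd^c\varphi(JX,KX)$. A volume form $\mu$ has Chern--Ricci form $\Ric_\mu=-\frac12dd^c\log\mu$ in $I$-holomorphic coordinates. We define a symmetric tensor $\rho(\mu)$ by
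\[
4\rho(\mu)(X,X)=\Ric_\mu(X,IX)+\Ric_\mu(JX,KX),\qquad\text{so that}\qquad \rho(e^{-2\varphi}\mu)=\rho(\mu)+\cH\varphi .
\]

A hyperhermitian metric $g$ is HKT if $\Omega=\frac12(\omega_J+i\omega_K)$ is $\partial$-closed. We denote its volume form by $\mu_g$ and its Lee form by $\theta_g$. The metric is \emph{Gauduchon} if $d^*\theta_g=0$. The HKT-Einstein condition $\frac12(\Ric-J\Ric)=\lambda\omega_I$ reads $2\rho(\mu_g)=\lambda g$, and on a compact manifold $\lambda$ is a non-negative constant \cite{FG}. We say that $g$ is \emph{normalized} if $\lambda=2$.

We shall use the following known facts; see \cite[Section 2]{FG}, \cite[Section 2]{BS} and \cite{Gau}. First, $\rho(\mu)$ is a HKT metric whenever it is positive definite, since the associated $(2,0)$-form is $\frac12\partial_J\alpha$ with $\partial\alpha=0$. Second, for HKT metrics $g,g'$ and functions $u,\psi$,
\begin{gather}
\mu_{g'}=e^{2u}\mu_g\ \Longrightarrow\ \theta_{g'}=\theta_g+du,\label{E:Leechange}\\
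d^*\theta_g+|\theta_g|^2=\tr_g\rho(\mu_g),\label{E:scal}\\
\tr_g\cH\psi=\operatorname{div}_g\operatorname{grad}_g\psi-g(\theta_g,d\psi).\label{E:ChernLap}
\end{gather}

\subsection{The Joyce construction}\label{SS:Joyce}
We refer to \cite{Joyce,DT} and \cite[Section 2.3]{BM} for what follows. There is a chain $\fr g=\fr b_0\supset\dots\supset\fr b_m$ with orthogonal decompositions
\[
\fr b_{j-1}=\fr b_j\oplus\fr d_j\oplus\fr f_j,\qquad \fr b_m=\fr l\oplus\fr u .
\]
Here $\fr d_j\simeq\fr{su}(2)$ belongs to a highest root of $\fr b_{j-1}$, $\fr b_j$ is its centralizer in $\fr b_{j-1}$, $[\fr f_j,\fr f_j]\subset\fr b_j\oplus\fr d_j$, and $\fr u$ is central in $\fr b_m$. Let $\xi^j_1,\xi^j_2,\xi^j_3$ be a basis of $\fr d_j$ with $[\xi_1^j,\xi_2^j]=2\xi_3^j$ and cyclically. Write
\[
\fr u=\fr u_0\oplus\RR E_1\oplus\dots\oplus\RR E_m,\qquad \fr m_j=\RR E_j\oplus\fr d_j\oplus\fr f_j,\qquad E=E_1+\dots+E_m .
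\]
For $a=1,2,3$, the structure $I_a$ acts on $\fr f_j$ as $\ad\xi_a^j$. It acts on $\RR E_j\oplus\fr d_j$ by left multiplication, after identifying $-E_j,\xi_1^j,\xi_2^j,\xi_3^j$ with the standard basis of $\HH$, and it preserves $\fr u_0$. Thus $I_aE_j=-\xi^j_a$, and our $E_j$ is the vector $-X_1^j$ of \cite{BM}. If $L$ is connected and $\fr u_0=0$, \emph{every} basis $E_1,\dots,E_m$ of $\fr u$ defines an invariant hypercomplex structure.

Let $n_j=\dim_\HH\fr m_j$. Let $h_j$ be the scalar product on $\fr m_j$ which is a multiple of the Killing form on $\fr d_j\oplus\fr f_j$, and for which $E_j,\xi_1^j,\xi_2^j,\xi_3^j$ are orthonormal and orthogonal to $\fr f_j$. We extend it by zero to $\fr m$. If $\fr u_0=0$, every invariant HKT metric is a linear combination of the $h_j$ \cite[Theorem 1.1]{BM}. For an invariant volume form $\mu_0$,
\begin{equation}\label{E:rho0}
\rho(\mu_0)=\sum_{j=1}^m n_jh_j .
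\end{equation}
This is computed in \cite[Section 4]{BM}. It holds also when $\fr u_0\ne0$, because Koszul's formula \cite{Kos} gives the same expression for $\Ric_{\mu_0}$ on root vectors and shows that $\fr u$ lies in its kernel.

Until Section~\ref{S:existence} we assume that $L$ is connected and $\fr u_0=0$. We set $g_0=\sum n_jh_j$, $\mu_0=\mu_{g_0}$, $\theta_0=\theta_{g_0}$, and
\[
g_\varphi=g_0+\cH\varphi=\rho(e^{-2\varphi}\mu_0),\qquad \cM(\varphi)=\det(g_0^{-1}g_\varphi)^{1/4}.
\]
If $g$ is HKT-Einstein and $\mu_g=e^{-2\varphi}\mu_0$, then $\lambda g=2g_\varphi$. Evaluating at a minimum of $\varphi$ gives $\lambda>0$. Hence every HKT-Einstein metric can be normalized, and the normalized ones correspond bijectively to the solutions of
\begin{equation}\label{E:MA}
\cM(\varphi)=e^{-\varphi},\qquad g_\varphi>0 .
\end{equation}

We lift functions from $M$ to $G$ and let $\fr g$ act on them by left-invariant vector fields. Cartan's formula gives, for $X\in\fr m$,
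\begin{equation}\label{E:ddc}
dd^c\varphi(X,IX)=X^2\varphi+(IX)^2\varphi+\big(I[X,IX]_{\fr m}\big)\varphi .
\end{equation}
An element $V$ of $\fr u\oplus\bigoplus_j\fr d_j$ commutes with $\fr l$, so it defines a $G$-invariant vector field on $M$. This is a Killing field of $g_0$ of constant length, and $\mathcal L_VI_a=[\ad V,I_a]$. In particular $\fr u$ preserves $I$ and $J$. The fields $IE,JE,KE$ rotate the triple $(I,J,K)$, so their flows commute with $\cH$ and $\cM$. We call a function \emph{basic} if it is invariant under the flows of $E,IE,JE,KE$.

\section{The Lee form and the Gauduchon condition}\label{S:Lee}

Let $\Delta=\tr_{g_0}\cH$, so that the linearization of $\cM(\varphi)-e^{-\varphi}$ at $0$ is $\frac14(\Delta+4)$. Let $D_j=-\sum e^2$, where $e$ runs over an $h_j$-orthonormal basis of $\fr d_j\oplus\fr f_j$. These operators are symmetric and non-negative. Since $\ad(\fr b_j\oplus\fr d_j)$ acts on $\fr d_j\oplus\fr f_j$ by skew-symmetric maps, the $D_j$ commute with each other, with $\fr u$, and with every $\fr d_i$.

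\begin{lemma}\label{L:Delta}
If $X=E_j$, or if $X\in\fr f_j$ and $h_j(X,X)=1$, then
\begin{equation}\label{E:diag}
4\cH\varphi(X,X)=\sum_{a=0}^3(I_aX)^2\varphi+2E_j\varphi .
\end{equation}
Moreover
\begin{equation}\label{E:Delta}
\Delta=\sum_{j=1}^m\frac1{n_j}\big(E_j^2-D_j\big)+2E,\qquad \theta_0=-2g_0(E,\cdot).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{E:ddc}, for \eqref{E:diag} it suffices to show that $Z=[X,IX]+[JX,KX]$ equals $2\xi_1^j$. This is clear for $X=E_j$. For $X\in\fr f_j$ we have $Z\in\fr b_j\oplus\fr d_j$. Take an $\ad$-invariant scalar product on $\fr g$ equal to $h_j$ on $\fr d_j\oplus\fr f_j$. Then
\[
\langle Y,Z\rangle=\langle[Y,X],IX\rangle+\langle[Y,JX],KX\rangle .
\]
This is $2$ for $Y=\xi^j_1$ and $0$ for $Y=\xi_2^j,\xi_3^j$. It is also $0$ for $Y\in\fr b_j$, since then $\ad Y$ commutes with $J$ on $\fr f_j$. This proves \eqref{E:diag}.

Summing over orthogonal quaternionic lines gives the expression for $\Delta$. As $G$ is compact, $\sum_jn_j^{-1}(E_j^2-D_j)$ is the Laplace--Beltrami operator of $g_0$, so \eqref{E:ChernLap} yields $\theta_0$.
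\end{proof}

The field $E$ behaves like the Euler field of a Swann bundle (compare \cite{Swann,PPS}).

\begin{lemma}\label{L:Euler}
We have $\nabla E=\id$, and for every function $\varphi$
\begin{equation}\label{E:Euler}
4\cH\varphi(E,Y)=\sum_{a=0}^3(I_aY)(I_aE)\varphi+2Y\varphi .
\end{equation}
In particular, if $\varphi$ is basic then $\theta_0-d\varphi=-2g_\varphi(E,\cdot)$ and $g_\varphi(E,E)=n$.
\end{lemma}

\begin{proof}
For any vector field $V$ one has $\mathcal L_VI_a=[I_a,\nabla V]$. Hence $\nabla E$ commutes with $I$ and $J$, and $\mathcal L_{IE}J=[J,I]\nabla E=-2K\nabla E$. On the other hand $\mathcal L_{IE}J=-[\ad\sum_j\xi_1^j,J]=-2K$. So $\nabla E=\id$. It follows that $\nabla d\varphi(I_aY,I_aE)=(I_aY)(I_aE)\varphi-d\varphi(I_a^2Y)$, and summing over $a$ gives \eqref{E:Euler}.
\end{proof}

\begin{proposition}\label{P:Gauduchon}
Let $\varphi$ solve \eqref{E:MA}. Then $g=g_\varphi$ is Gauduchon if and only if $\varphi$ is basic. In this case $\theta_g=-2g(E,\cdot)$.
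\end{proposition}

\begin{proof}
By \eqref{E:Leechange} we have $\theta_g=\theta_0-d\varphi$, and by \eqref{E:scal} the metric is Gauduchon if and only if $|\theta_g|_g^2=4n$. If $\varphi$ is basic, this holds by Lemma~\ref{L:Euler}.

Conversely, let $|\theta_g|_g^2=4n$. Using $\theta_g(E)=-2n-E\varphi$ and \eqref{E:Euler}, we find
\[
|\theta_g+2g(E,\cdot)|^2_g=4n+4\theta_g(E)+4g(E,E)=\sum_{a=0}^3(I_aE)^2\varphi-2E\varphi .
\]
The right-hand side has integral zero with respect to the \emph{invariant} volume form $\mu_0$. Hence $\theta_g=-2g(E,\cdot)$, and $g(E,E)=\frac14|\theta_g|_g^2=n$. Thus $\theta_g$ and $\theta_0$ agree on the four fields $I_aE$, and $\varphi$ is basic.
\end{proof}

We shall also need an identity of Kazdan--Warner type (compare \cite{KW}).

\begin{lemma}\label{L:KW}
Let $\varphi$ be smooth and basic with $g_\varphi>0$, and let $Y\in\fr u$. Then
\[
\int_M\big(\cM(\varphi)-e^{-\varphi}\big)(Y\varphi)\,e^{-\varphi}\mu_0=0 .
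\]
\end{lemma}

\begin{proof}
Write $g=g_\varphi$, $\cM=\cM(\varphi)$ and $u=\varphi+\log\cM$. Since $\mu_g=\cM^2\mu_0$, formula \eqref{E:Leechange} and Lemma~\ref{L:Euler} give $\theta_g=du-2g(E,\cdot)$. The function $\psi=Y\varphi$ is basic. So \eqref{E:ChernLap} becomes $\tr_g\cH\psi=e^{u}\operatorname{div}_g(e^{-u}\operatorname{grad}_g\psi)$, which has integral zero with respect to $e^{-u}\mu_g=e^{-\varphi}\cM\mu_0$. As $Y$ preserves $I$, $J$ and $g_0$, we have $Y\cM=\frac14\cM\tr_g\cH\psi$. Therefore
\[
0=\int_MY\big(e^{-\varphi}\cM-\tfrac12e^{-2\varphi}\big)\mu_0=-\int_M(\cM-e^{-\varphi})\,\psi\, e^{-\varphi}\mu_0 .\qedhere
\]
\end{proof}

\section{Uniqueness in the case of one layer}\label{S:one}

The next lemma is a Liouville theorem on hyperk\"ahler cones. It rests on the cancellation of curvature terms used in the second order estimates of \cite{DS,GV}; see \cite{Ale} for the flat case.

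\begin{lemma}\label{L:Liouville}
Let $C=\RR\times S$, with $S$ compact and connected, carry a hyperk\"ahler metric $\gamma=e^{2t}(dt^2+g_S)$. Let $f$ be a smooth function with $\partial_tf=2f$, such that $H=\gamma^{-1}\cH f$ is positive definite and has constant determinant. Then $H$ is parallel.
\end{lemma}

\begin{proof}
Here $\nabla$ is the Levi-Civita connection. Let $\square=\tr_\gamma\nabla^2$, and let $e_i$ be an orthonormal frame. Since $\gamma$ is Ricci-flat, $\square\nabla df-\nabla d\,\square f$ is a constant multiple of $\sum_{i,k}\nabla df(e_i,e_k)R(e_i,\cdot,\cdot,e_k)$. The Bianchi identity gives
\[
R(Y,X,X,Y)+R(Y,IX,IX,Y)=R(Y,IY,IX,X),
\]
and the right-hand side changes sign when $X$ is replaced by $JX$. Thus $R(Y,\cdot,\cdot,Y)^\HH=0$, and so $\square\cH f=\cH\square f$. Applying $\square$ to the constant $\log\det H$, we obtain
\[
\tr\big(H^{-1}\gamma^{-1}\nabla d\,\square f\big)=\tr(H^{-1}\square H)=\sum_i\big|H^{-1/2}(\nabla_{e_i}H)H^{-1/2}\big|^2\ge0 .
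\]
The function $\square f$ does not depend on $t$, so it attains its maximum. By the strong maximum principle it is constant, and then $\nabla H=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}(1)]
Let $g_\varphi$ be a normalized Gauduchon HKT-Einstein metric. By Proposition~\ref{P:Gauduchon}, the lift of $\varphi$ to $G$ is annihilated by $\fr l\oplus\RR E\oplus\fr d_1=\fr b_1\oplus\fr d_1$.

We first move the problem to a cone; this amounts to undoing a twist, compare \cite{Joyce,Mar}. Let $\fr g_1$ be the simple ideal containing $\fr d_1\oplus\fr f_1$. The complementary ideal lies in $\fr b_1$. Let $G_1$ be the simply connected group of $\fr g_1$, let $B$ be the connected subgroup with Lie algebra $\fr b_1\cap\fr g_1$, and put $S=G_1/B$. We give $C=\RR\times S$ the Joyce structure with $E=\partial_t$, and we regard $\varphi$ as a basic function on $C$. Both on $M$ and on $C$, the tensor $\cH\varphi$ is determined by
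\[
\cH\varphi(E,\cdot)=\tfrac12d\varphi,\qquad 4\cH\varphi(X,X)=\sum_a(I_aX)^2\varphi\quad(X\in\fr f_1).
\]
Hence $\varphi$ solves \eqref{E:MA} on $C$ as well.

On $C$, for $X=x_0E+\sum_{a=1}^3x_a\xi_a^1+X'$ with $X'\in\fr f_1$, formula \eqref{E:ddc} gives
\[
dd^ct(X,IX)=h_1([\xi^1_1,X],IX)=2(x_2^2+x_3^2)+h_1(X',X').
\]
It follows that $\cH t=\frac12h_1$, and that the metric $\gamma=e^{2t}\big(h_1|_{\HH E}+\frac12h_1|_{\fr f_1}\big)$ has $\omega_I=\frac14dd^ce^{2t}$. The same holds for $J$ and $K$, so $\gamma$ is hyperk\"ahler. It is Swann's cone metric \cite{Swann}.

Put $\phi=2nt+\varphi$, $f=e^{\phi/n}$ and $g=g_\varphi=\cH\phi$. By Lemma~\ref{L:Euler}, $d\phi=2g(E,\cdot)$ and $g(E,E)=n$. Therefore
\[
\cH f=\frac fn\Big(g+\frac1n(d\phi^2)^\HH\Big)=\frac fn\big(g+g(\Pi\cdot,\Pi\cdot)\big)>0,
\]
where $\Pi$ is the $g$-orthogonal projection onto $\HH E$. In particular $\cH f(E,E)=2f$. By \eqref{E:MA}, $\det(\gamma^{-1}\cH f)$ is a constant multiple of $f^{4n}e^{-8nt}e^{-4\varphi}=1$. So $\cH f$ is parallel by Lemma~\ref{L:Liouville}.

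If $\cH f$ is a multiple of $\gamma$, then $f$ is a multiple of $e^{2t}$, so $\varphi$ is constant and $g_\varphi=g_0$.

Otherwise $\gamma$ has reducible holonomy. By a theorem of Gallot \cite{Gal}, a Riemannian cone over a compact manifold with reducible holonomy is flat. As $S$ is simply connected, $C=\HH^n\setminus\{0\}$. The group $G_1$ acts through a subgroup of $\Sp(n)$ which is transitive on the sphere, hence through $\Sp(n)$ itself. Then $\fr b_1\cap\fr g_1=\fr{sp}(n-1)$ has no center, so $\fr u$ is central in $\fr g$ and $C$ is the universal cover of $M$. The deck transformations are $\HH$-linear and commute with $\Sp(n)$, so they are real scalars. Finally $f=\frac12\cH f(E,E)$ has the form $f(q)=|Tq|^2$ with $T\in\GL(n,\HH)$. This map descends to $M$, and $g_\varphi=n\cH\log f=T^*g_0$.
\end{proof}

\section{Non-homogeneous HKT-Einstein metrics}\label{S:nonhom}

\subsection{The simply connected case}
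By \cite[Part II, Section 5]{DT}, a simply connected Joyce manifold is a product of spaces $\SU(N)/\SU(N-2k)$ with $N>2k$. We may take for $G$ the product of the groups $\SU(N)$. Indeed a central factor acts through $\exp\fr u$, and so preserves all the Joyce structures.

Each layer corresponds to a diagonal block $\fr s_j\simeq\fr{su}(n_j+1)$, with $n_j\ge2$ and
\[
\fr s_j=\fr d_j\oplus\fr f_j\oplus\RR A_j\oplus\fr s_j',\qquad A_j=i\diag\Big(\frac12,\frac12,\frac{-1}{n_j-1},\dots,\frac{-1}{n_j-1}\Big).
\]
The subalgebra $\fr s_j'\simeq\fr{su}(n_j-1)$ either lies in $\fr l$ or equals $\fr s_i$ for some $i>j$. The $A_j$ form a basis of $\fr u$, and $h_j(X,Y)=-\frac12\tr XY$ on $\fr d_j\oplus\fr f_j$.

By \eqref{E:Delta}, the finite-dimensional space $\ker(\Delta+4)\subset C^\infty(M,\CC)$ is spanned by joint eigenfunctions of $D_1,\dots,D_m$ and $\fr u$. The same is true of its subspace of basic functions.

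\begin{lemma}\label{L:kernel}
Let $\psi\ne0$ be such a joint eigenfunction. Then $E\psi=0$, and there is an index $j$ such that $A_j\psi\ne0$ and $\fr s_i\psi=0$ for all $i>j$.
\end{lemma}

\begin{proof}
Write $D_j\psi=d_j\psi$ and $E_j\psi=\sqrt{-1}\,c_j\psi$, with $d_j\ge0$ and $c_j\in\RR$. By \eqref{E:Delta},
\begin{equation}\label{E:eigen}
\sum_jc_j=0,\qquad\sum_j\frac{d_j+c_j^2}{n_j}=4 .
\end{equation}
If $d_i=0$, then $\psi$ is annihilated by $\fr d_i\oplus\fr f_i$, which generates $\fr s_i$. Since $\psi$ is not constant, there is a largest $j$ with $d_j\neq0$, and $\fr s_j'\psi=0$.

Suppose that $A_j\psi=0$. Then $d_j$ is an eigenvalue of the Casimir operator of $\fr s_j$. Moreover $\psi$ is fixed by the connected subgroup of $\SU(n_j+1)$ with Lie algebra $\RR A_j\oplus\fr s'_j$, and this subgroup contains the center. A non-zero dominant weight in the root lattice of $\fr{su}(n_j+1)$ dominates the highest root. Hence $d_j$ is at least the Casimir eigenvalue of the adjoint representation, which is $4(n_j+1)$. This contradicts \eqref{E:eigen}.
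\end{proof}

Now let $m\ge2$, and write $A=A_1$ and $N=n_1+1$. Choose a basis $B_2,\dots,B_m$ of $\fr u'=\langle A_2,\dots,A_m\rangle$ whose sum generates a dense subgroup of the torus $\exp\fr u'$. For $t>0$ consider the hypercomplex structure given by
\begin{equation}\label{E:family}
E_1=tA,\qquad E_2=B_2-tA,\qquad E_j=B_j\quad(j\ge3).
\end{equation}
The fields $I_aE$ do not depend on $t$, so neither does the space of basic functions. We write $\Delta_t$ and $\cM_t$ for the corresponding operators, and we set $t_*=2\sqrt{n_2/(n_1+n_2)}$.

\begin{lemma}\label{L:crossing}
For every $t>0$, the basic functions in $\ker(\Delta_t+4)$ are spanned by functions $\psi$ with $\fr d_1\psi=0$ and $A\psi=ik\psi$, where $k$ is a non-zero integer. For $t=t_*$ they are spanned by the functions
\[
w_\omega(x)=\omega(xe_1,xe_2),\qquad x\in\SU(N),\quad \omega\in\Lambda^2(\CC^N)^*,
\]
and their conjugates.
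\end{lemma}

\begin{proof}
Let $\psi$ be a basic joint eigenfunction in the kernel. From $E\psi=0$ we get $\fr u'\psi=0$, so $j=1$ in Lemma~\ref{L:kernel}. Thus $\fr s_i\psi=0$ for $i\ge2$ and, since $\psi$ is basic, also $\fr d_1\psi=0$. Hence $\psi$ is a function on $\SU(N)/(\SU(2)\times\SU(N-2))$. As $\exp(2\pi A)\in\SU(2)\times\SU(N-2)$, we have $A\psi=ik\psi$ with $k\in\mathbb Z\setminus\{0\}$.

Let $t=t_*$. After conjugating we may assume $k\ge1$. Equation \eqref{E:eigen} becomes $d_1+4k^2=4(N-1)$. Let $e_{ap}$ be the elementary matrices, acting as complex vector fields, so that $e_{pa}$ is the $L^2$-adjoint of $e_{ap}$. Summing over $a\le2<p$, we have $\sum[e_{ap},e_{pa}]=-2i(N-2)A$, and so
\[
D_1\psi=2\sum(e_{ap}e_{pa}+e_{pa}e_{ap})\psi=4\sum e_{pa}e_{ap}\psi+4(N-2)k\,\psi .
\]
It follows that $k=1$ and that $e_{ap}\psi=0$ for all $a\le2<p$. Thus $\psi$ is a highest weight vector of weight $\varepsilon_1+\varepsilon_2$ for the right regular representation. By the Peter--Weyl theorem $\psi=w_\omega$ for some $\omega$. The same formula shows that each $w_\omega$ lies in the kernel.
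\end{proof}

\begin{lemma}\label{L:nonhom}
For the structures \eqref{E:family}, the only homogeneous normalized HKT-Einstein metric is $g_0$.
\end{lemma}

\begin{proof}
Let $g_\varphi$ be such a metric, and let $V$ be a Killing field of $g_\varphi$ preserving $I$ and $J$. The metric is Gauduchon, since $d^*\theta$ is constant. By Proposition~\ref{P:Gauduchon}, $V$ commutes with the fields $I_aE$. So the function $\psi$ defined by $\mathcal L_V\mu_0=-2\psi\mu_0$ is basic. From $g_0=\rho(\mu_0)$ we get $\mathcal L_Vg_0=\cH\psi$, and taking the trace gives $\Delta_t\psi=-4\psi$. Hence $\fr d_1\psi=0$ by Lemma~\ref{L:crossing}.

The field $U=IE_1$ is a Killing field of $g_0$ of constant length, and its orbits are closed geodesics. By \eqref{E:diag},
\[
8\,U\big(g_0(V,U)\big)=4\cH\psi(U,U)=(E_1^2+2E_1)\psi .
\]
Along each orbit of $U$ the left-hand side has mean zero and the right-hand side is constant. So $(E_1^2+2E_1)\psi=0$. By Lemma~\ref{L:crossing}, the eigenvalues of this operator on the basic kernel are $-t^2k^2+2itk\neq0$, and therefore $\psi=0$. Thus a transitive group preserves both $\mu_0$ and $e^{-2\varphi}\mu_0$, and $\varphi$ is constant.
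\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}(2)]
We use the method of Crandall and Rabinowitz \cite{CR}, with an auxiliary parameter $\beta$ which Lemma~\ref{L:KW} will force to vanish.

Let $\mathcal X^{l}$ be the space of real basic $C^{l,\alpha}$ functions invariant under the left action of $\Sp(\lfloor N/2\rfloor)\subset\SU(N)$. Then $\cM_t$ maps a neighbourhood of $0$ in $\mathcal X^2$ smoothly to $\mathcal X^0$. The invariants of $\Sp(\lfloor N/2\rfloor)$ in $\Lambda^2(\CC^N)^*$ form a line $\CC\omega$. Write $w_\omega=u+iv$, so that $Au=-v$ and $Av=u$. By Lemma~\ref{L:crossing}, the kernel of $\Delta_{t_*}+4$ in $\mathcal X^2$ is $\langle u,v\rangle$. This operator is elliptic, and symmetric on basic functions. So it is an isomorphism $\mathcal X^2_\perp\to\mathcal X^0_\perp$ between the $L^2$-orthogonal complements of $\langle u,v\rangle$.

For $z\in\mathcal X_\perp^2$ and real $\epsilon,t,\beta$, define
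\[
\mathcal G(\epsilon,t,\beta,z)=\frac{\cM_t(\epsilon(u+z))-e^{-\epsilon(u+z)}}{\epsilon}-\beta A(u+z)\in\mathcal X^0 .
\]
This extends smoothly to $\epsilon=0$, where the first term is $\frac14(\Delta_t+4)(u+z)$. It vanishes at $(0,t_*,0,0)$, and its differential there in the last three variables is
\[
(\dot t,\dot\beta,\dot z)\longmapsto-\frac{t_*}2\Big(\frac1{n_1}+\frac1{n_2}\Big)\dot t\,u+\dot\beta\,v+\frac14(\Delta_{t_*}+4)\dot z ,
\]
which is an isomorphism. For small $\epsilon\ne0$ the implicit function theorem gives $t$, $\beta$ and a non-constant basic function $\varphi=\epsilon(u+z)$, with $g_\varphi>0$, such that
\[
\cM_t(\varphi)-e^{-\varphi}=\beta A\varphi .
\]
By elliptic regularity $\varphi$ is smooth. Lemma~\ref{L:KW} gives $\beta\int_M(A\varphi)^2e^{-\varphi}\mu_0=0$. Since $z\to0$ as $\epsilon\to0$, the function $A\varphi=\epsilon(Az-v)$ is not zero, and so $\beta=0$. Thus $g_\varphi$ is HKT-Einstein. It is Gauduchon by Proposition~\ref{P:Gauduchon}, and it is not homogeneous by Lemma~\ref{L:nonhom}.
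\end{proof}

\subsection{Positive first Betti number}
In this case \eqref{E:MA} reduces to an integrable ODE. Its periodic solutions are the analogue of the constant scalar curvature metrics on $S^1\times S^{d}$ described in \cite{Schoen}.

\begin{proof}[Proof of Theorem~\ref{T:main}(3)]
Since $b_1(M)>0$, the torus $G/L[G,G]$ is not trivial. A non-trivial character of it gives a map $s\colon M\to\RR/2\pi\mathbb Z$. The invariant form $ds$ vanishes on each $\fr d_j\oplus\fr f_j$, but not on $\fr u$. Given $\tau>0$, put $\sigma=s/\tau$ and choose the basis of $\fr u$ so that
\[
E_1\sigma=1,\qquad E_2\sigma=-1,\qquad E_j\sigma=0\quad(j\ge3).
\]
For small $\epsilon$ the tensor $g_0+\epsilon\cH\sigma$ is an invariant HKT metric, so $\cH\sigma$ is a combination of the $h_j$. By \eqref{E:diag}, $\cH\sigma=\frac12(h_1-h_2)$.

Let $\varphi=F(\sigma)$, where $F$ has period $2\pi/\tau$. This function is basic. With $y=F'$, $p_1=n_1+y/2$ and $p_2=n_2-y/2$, we have
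\[
g_\varphi=p_1h_1+p_2h_2+\sum_{j\ge3}n_jh_j+F''(d\sigma^2)^\HH .
\]
For $-2n_1<y<2n_2$ define
\[
W(y)=n_1\log\frac{p_1}{n_1}+n_2\log\frac{p_2}{n_2},\qquad b(y)=\frac1{p_1}+\frac1{p_2},
\]
so that $W'(y)=-\frac14yb(y)$. The tensor $(d\sigma^2)^\HH$ has quaternionic rank one. Hence \eqref{E:MA}, including positivity, holds as soon as $y$ stays in this interval and
\begin{equation}\label{E:ODE}
e^{W(y)}\big(1+\tfrac14b(y)F''\big)=e^{-F}.
\end{equation}
Differentiation shows that $\eta=e^{W(y)-F}-\frac12e^{-2F}$ is a first integral of \eqref{E:ODE}. For $0<\eta<\frac12$ its level set in the $(F,y)$-strip is the zero set of
\[
W(y)-\log\big(\tfrac12e^{-F}+\eta e^F\big).
\]
This function is strictly concave, is positive at the origin, and tends to $-\infty$ at the boundary of the strip and at infinity. The level set is therefore a closed curve around the origin, which is the only equilibrium. We obtain a non-constant periodic solution $F_\eta$, whose period $P(\eta)$ is continuous in $\eta$. Its extreme values are given by $e^{-F}=1\pm\sqrt{1-2\eta}$. As $\eta\to0$ the oscillation of $F_\eta$ tends to infinity while $y$ stays bounded, so $P(\eta)\to\infty$. Whenever $2\pi/\tau$ is an integer multiple of $P(\eta)$, we get a Gauduchon HKT-Einstein metric $g$ on $M$.

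To distinguish these metrics, note that by \eqref{E:ODE}
\[
|d\sigma|_g^2=\frac b{1+bF''/4}=b\,e^{W+F},\qquad \operatorname{grad}_g\sigma=\frac{|d\sigma|^2_g}{b}\Big(\frac{E_1}{p_1}-\frac{E_2}{p_2}\Big).
\]
Since $\mu_g=e^{-2F}\mu_0$ and the $E_j$ preserve $\mu_0$, the form $\zeta=e^{2F}|d\sigma|_g^{-2}d\sigma$ is harmonic, and $|\zeta|_g^2=e^{3F-W}/b$. The ratio $Q(\eta)=\max|\zeta|_g^2/\min|\zeta|_g^2$ is a continuous function of $\eta$ alone. Comparing the two points where $y=0$, we see that
\[
Q(\eta)\ge e^{3\operatorname{osc}F_\eta}>1 .
\]
The identity component of the isometry group preserves $\zeta$, so it is not transitive. It contains the identity component of the kernel of the character, so its orbits are the components of the fibers of $s$. Up to a factor, $\zeta$ is the only harmonic $1$-form vanishing on these orbits. Hence $Q(\eta)$ is a homothety invariant of $g$.

Both $P$ and $Q$ tend to infinity as $\eta\to0$. So we can choose compact intervals $\Lambda_1,\dots,\Lambda_r\subset(0,\frac12)$ such that the sets $Q(\Lambda_i)$ are disjoint and each interval $P(\Lambda_i)$ has positive length. For $\tau$ small enough, each $P(\Lambda_i)$ contains a number $2\pi/(\tau k_i)$ with $k_i\in\mathbb N$. This gives the required $r$ metrics.
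\end{proof}

\subsection{Continuous families}
The last construction uses automorphisms of the first layer which do not lift to $M$.

\begin{proof}[Proof of Theorem~\ref{T:Sp}]
Here $\fr u$ is the center of $\fr g$, $n_1=k$ and $\fr f_1\simeq\HH^{k-1}$. Let $t_1,\dots,t_m$ be the coordinates on $\fr u$ dual to $E_1,\dots,E_m$. On the universal cover of $M$ consider
\[
\pi\colon\RR^m\times\Sp(k)/\Sp(k-m)\to\HH^k\setminus\{0\},\qquad \pi(t,x)=e^{t_1}xe_1 .
\]
The kernel of $d\pi$ is $\bigoplus_{j\ge2}\fr m_j$. The map $\pi$ is hypercomplex if $I_a$ acts on $\HH^k$ as right multiplication by $-\xi^1_a\in\operatorname{Im}\HH$. As in Section~\ref{S:one}, $n_1h_1=\pi^*\bar g$, where $\bar g=k\cH\log|q|^2$ has volume form proportional to $|q|^{-4k}dq$.

Let $T=\diag(a_1,\dots,a_k)$ with $a_i>0$ and $\prod a_i=1$. The function $\varphi_T=k\log(|Tq|^2/|q|^2)$ defines a basic function on $M$, and
\[
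g_{\varphi_T}=\pi^*T^*\bar g+\sum_{j\ge2}n_jh_j .
\]
The volume form of this metric is $e^{-2\varphi_T}\mu_0$, so it is a Gauduchon HKT-Einstein metric. Its volume does not depend on $T$, because $\int_{S^{4k-1}}|Tq|^{-4k}$ is proportional to the Euclidean volume of $\{|Tq|\le1\}$.

The map $\pi$ is a Riemannian submersion onto $T^*\bar g$. Its horizontal distribution $\fr m_1$ is a connection with structure group $\Sp(k-1)$, which acts isometrically on the fibers, so these are totally geodesic. The base and the fibers have constant scalar curvatures, independent of $T$. By O'Neill's formula \cite[Chapter 9]{Besse}, $\Scal(g_{\varphi_T})=c-\frac14\sum\big|[X,Y]^{\mathrm{vert}}\big|^2$, where $X,Y$ run over a horizontal orthonormal basis and $c$ is a constant independent of $T$. Only $\fr f_1$ contributes to the brackets.

At $x=\id$, the metric on $\fr m_1$ is obtained from $g_0$ by multiplying the $i$-th coordinate line of $\HH^k$ by $(a_i/a_1)^2$. So at this point
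\[
\Scal(g_{\varphi_T})=\Scal(g_0)-\sum_{i,l\ge2}c_{il}\Big(\frac{a_1^4}{a_i^2a_l^2}-1\Big),
\]
with constants $c_{il}\ge0$. Moreover $c_{22}>0$, because brackets of vectors in the second coordinate line have non-zero components in $\fr d_2$, which is vertical since $m\ge2$. Take $T=\diag(a,a^{-1},1,\dots,1)$ with $a\geq1$. Then $\min\Scal(g_{\varphi_T})$ is continuous in $a$, and it is at most $\Scal(g_0)-c_{22}(a^8-1)$. The theorem follows.
\end{proof}

\section{Existence of HKT-Einstein metrics}\label{S:existence}

We now allow $\fr u_0\neq0$ and disconnected isotropy.

\begin{proof}[Proof of Theorem~\ref{T:existence}]
(1) If $m=0$, then $M$ is a torus and has an invariant flat hyperk\"ahler metric. Let $\fr u_0=0$, and let $\mu_0$ be an invariant volume form on $M$. By \eqref{E:rho0}, applied on the finite cover $G/L^0$, the invariant tensor $\rho(\mu_0)$ is positive definite. So it is a HKT metric whose volume form is a constant multiple of $\mu_0$, and hence it is HKT-Einstein.

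Suppose instead that $m\geq1$, that $0\ne U\in\fr u_0$, and that $g$ is HKT-Einstein. On $G/L^0$ write $\mu_g=e^{-2\varphi}\mu_0$, so that $\frac\lambda2g=\rho(\mu_0)+\cH\varphi$. At a minimum of $\varphi$ we have $\frac\lambda2g(E_1,E_1)\ge n_1$, so $\lambda>0$. At a maximum we have $\frac\lambda2g(U,U)\le\rho(\mu_0)(U,U)=0$. This is a contradiction, since $\lambda$ is constant.

(2) For a generic structure, $E\psi=0$ implies $\fr u\psi=0$. By Lemma~\ref{L:kernel}, the operator $\Delta+4\colon C^{2,\alpha}(M)\to C^{0,\alpha}(M)$ is injective. It has index zero, so it is invertible. Hence $\varphi=0$ is an isolated solution of \eqref{E:MA} in $C^{2,\alpha}(M)$, which gives the first claim.

Let $\rho'$ and $\cH'$ be the operators of another hypercomplex structure. The tensor $\rho'(\mu_0)$ and the coefficients of $\cH'$ depend smoothly on the $2$-jet of that structure. If it is $C^3$-close to the given one, the implicit function theorem provides a small $\varphi$ such that $g'=\rho'(\mu_0)+\cH'\varphi$ is positive definite and $\mu_{g'}=e^{-2\varphi}\mu_0$. By elliptic regularity $\varphi$ is smooth. Then $g'=\rho'(\mu_{g'})$, so $g'$ is HKT-Einstein.
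\end{proof}

\end{document}
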